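\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\numberwithin{equation}{section}
\newcommand{\pd}{\partial}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}
\title{The quantum Rabi model between baselines: the range of validity of Braak's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The distribution of the levels of the quantum Rabi model between consecutive baselines is examined. Braak conjectured that each such interval holds at most two levels of a given parity, and that neither two doubly occupied intervals nor two empty ones can be adjacent. Counterexamples were recently given by Batchelor and Li. Here the couplings $g$ for which the conjecture is true are determined, to leading order, when the level splitting $\Delta$ is large. Two thresholds are found. The conjecture holds on every interval when $g^2/\Delta$ is below the root $\kappa\approx0.986$ of $\kappa K(\kappa)=\pi$, where $K$ is the complete elliptic integral. It fails from there up to $g^2/\Delta\sim(\log\Delta)^2/2\pi^2$, and it holds again at all stronger couplings. The corresponding thresholds are obtained for every rule that allows at most $l+d$ levels in $l$ consecutive intervals. The proof uses an auxiliary operator with a reflection, which is block triangular in a basis of displaced oscillator states. The finite block is associated to Heun polynomials and the infinite block to a first-order differential system. Together they give an exact formula for the number of levels below each baseline.
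\end{abstract}

\section{Introduction}
The subject of this paper is the way in which the levels of the quantum Rabi model fill the intervals cut out by its baselines. A simple rule was proposed by Braak \cite{Braak}, and this rule is now known to have exceptions \cite{BL}. The purpose of the present work is to locate the exceptions in the plane of the parameters and to prove the rule away from them, for large level splitting. The method comes from the study of the Dunkl oscillator in \cite{GIVZ}.

\subsection{The quantum Rabi model}
The model is defined by the Hamiltonian
\[
H=a^\dagger a+g\,\sigma_x(a+a^\dagger)+\Delta\sigma_z,\qquad g,\Delta>0,
\]
where $[a,a^\dagger]=1$ and $\sigma_x$, $\sigma_z$ are Pauli matrices. It commutes with the parity $\sigma_zR$, where $R=(-1)^{a^\dagger a}$. On the subspace of parity $\nu=\pm1$, the operator $H+g^2$ is unitarily equivalent to
\begin{equation}\label{H}
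A+\delta R,\qquad A=(a^\dagger+g)(a+g),\qquad \delta=\nu\Delta .
\end{equation}
This is a Jacobi matrix with simple discrete spectrum $x_0<x_1<\cdots$. The $x_j$ will be called the \emph{levels} and the values $x=0,1,2,\ldots$ the \emph{baselines}. For a fixed parity we write
\[
N(n)=\#\{j: x_j<n\},\qquad c_n=N(n+1)-N(n),
\]
so that $c_n$ is the number of levels in $[n,n+1)$.

\subsection{Braak's conjecture}
With the half-open intervals used in \cite{BL}, the conjecture of \cite{Braak} asserts that for all $n\geqslant0$ and both parities
\begin{equation}\label{conj}
c_n\leqslant2,\qquad (c_n,c_{n+1})\neq(2,2),\qquad (c_n,c_{n+1})\neq(0,0).
\end{equation}
For fixed $g$ and $\Delta$ one has $x_j-j\to0$ \cite{BZ}, so that \eqref{conj} is true for $n$ large enough. Rudnick \cite{Rudnick} described the precise pattern of the $c_n$ for a set of $n$ of density one. These results do not control the first intervals. Batchelor and Li \cite{BL} have shown that any fixed interval, even $[0,1)$, contains arbitrarily many levels of each parity for suitable parameters. They also identified two exact counting constraints that survive. A physical source of clustering is the logarithmic divergence of the density of states found by Puebla, Hwang and Plenio \cite{PHP} for $\Delta\to\infty$, beyond the critical coupling $g^2=\Delta/2$.

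The question that remains is for which $(g,\Delta)$ the conjecture is true. To our knowledge, the boundaries of this set have not been determined before.

\subsection{The main result: two thresholds}
For integers $l,d\geqslant1$, consider the rule
\[
\mathrm{B}(l,d):\qquad c_n+c_{n+1}+\cdots+c_{n+l-1}\leqslant l+d\quad\text{for all }n\geqslant0 .
\]
The third clause of \eqref{conj} is always true (see Section \ref{empty}). The conjecture is therefore equivalent to $\mathrm{B}(1,1)$ together with $\mathrm{B}(2,1)$. Let
\[
K(\kappa)=\int_0^{\pi/2}\frac{dt}{\sqrt{1-\kappa^2\sin^2t}},
\]
and for $\beta>0$ let $\kappa_\beta\in(0,1)$ be the unique root of $\kappa K(\kappa)=\pi(\beta+1/2)$.

\begin{theorem}
Let $l,d\geqslant1$, $\beta=d/l$ and $0<\varepsilon<1$. There is a number $\Delta_0$ such that, for $\Delta\geqslant\Delta_0$ and for each parity, the rule $\mathrm{B}(l,d)$
\begin{enumerate}
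\item[(i)] holds if $g^2/\Delta\leqslant\kappa_\beta-\varepsilon$;
\item[(ii)] holds if $g^2/\Delta\geqslant(1+\varepsilon)(\log\Delta)^2/(8\pi^2\beta^2)$;
\item[(iii)] fails if $\kappa_\beta+\varepsilon\leqslant g^2/\Delta\leqslant(1-\varepsilon)(\log\Delta)^2/(8\pi^2\beta^2)$.
\end{enumerate}
In particular, Braak's conjecture obeys (i)--(iii) with $\beta=1/2$. Up to factors tending to $1$ as $\Delta\to\infty$, it fails exactly in the range
\[
\kappa_{1/2}\,\Delta<g^2<\frac{\Delta(\log\Delta)^2}{2\pi^2},\qquad \kappa_{1/2}\approx0.986 .
\]
\end{theorem}

The last assertion follows from the others, since conditions (i) and (ii) for $\beta=1/2$ imply those for $\beta=1$. The first clause of \eqref{conj} alone fails in the narrower range from $\kappa_1\approx0.9994$ to $(\log\Delta)^2/8\pi^2$. The theorem is asymptotic: $\Delta_0$ is not computed, and the thin layers around the two thresholds are left undecided.

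\subsection{The method}
Genest, Ismail, Vinet and Zhedanov \cite{GIVZ} diagonalize the angular momentum of the planar Dunkl oscillator in three steps. They multiply it by a reflection to form an auxiliary operator $\cQ$. They write $\cQ$ in a basis whose two halves are exchanged by the reflection, where it is block triangular. They then convert the eigenvalue problem into a first-order system for generating functions, which leads to Heun polynomials. The same steps are applied here to \eqref{H}, with left and right displaced states in the role of their left and right circular states.

Several ingredients are known. The polynomial solutions on the baselines are due to Judd \cite{Judd} and Ku\'s \cite{Kus}; see also \cite{KRW}. The existence of a second, non-polynomial family, governed by an infinite determinant, is discussed in \cite{MPS,WL}. A link between the Rabi model and spheroidal functions was suggested in \cite{RD}. What is needed here, in addition, is the contribution of each block to the number of levels \emph{below} the baseline. The asymptotic part relies on Pr\"ufer angles and on estimates of Liouville--Green type \cite{Olver}, which are proved in the uniform version that is required.

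\subsection{Outline}
In Section 2, the operator $\cQ$ is put in block form and the finite block is analyzed. In Section 3, the infinite block is treated by means of generating functions, and an exact formula for $N(n)$ is derived in terms of a phase $\Psi$. In Section 4, the variation of $\Psi$ from one baseline to the next is estimated. Parts (i), (ii) and (iii) of the theorem are proved in Sections 5, 6 and 7, respectively. Some open questions are collected at the end.

\section{The displaced basis}
In this section, the quadratic form of $A+\delta R-n$ is split into a finite and an infinite part, and the number of negative squares of the finite part is computed. The integer $n\geqslant0$ is fixed and $\delta\neq0$.

\subsection{The operator $\cQ$ and its block triangular form}
We use the Bargmann space, in which $a^\dagger=z$ and $a=\pd_z$. With $\gamma=g^2$ and $s=z/g$, one has
\[
A=(1+s)(\pd_s+\gamma),\qquad R\psi(s)=\psi(-s).
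\]
The left and right displaced states are
\[
e_k=(1+s)^ke^{-\gamma s},\qquad f_k=Re_k=(1-s)^ke^{\gamma s}.
\]
The $e_k$ form an orthogonal basis, with $Ae_k=ke_k$. The reproducing property gives $\langle\psi,e_k\rangle=((1+\gamma^{-1}\pd_s)^k\psi)(-1)$. Hence $\psi$ is orthogonal to $e_0,\ldots,e_{k-1}$ exactly when it has a zero of order at least $k$ at $s=-1$. The same holds for the $f_j$ at $s=1$. Under these respective conditions,
\begin{equation}\label{repro}
\langle\psi,e_k\rangle=\gamma^{-k}\psi^{(k)}(-1),\qquad \langle\psi,f_k\rangle=(-\gamma)^{-k}\psi^{(k)}(1).
\end{equation}

The auxiliary operator is defined by
\[
\cQ=R(A-n),\qquad\text{so that}\qquad A+\delta R-n=R(\cQ+\delta).
\]
Since $RAR=(1-s)(\gamma-\pd_s)$, its action is
\begin{equation}\label{action}
\cQ e_k=(k-n)f_k,\qquad \cQ f_k=(k-n+4\gamma)e_k-2\gamma e_{k+1}-2k\,e_{k-1}.
\end{equation}
In the ordering $e_0,f_0,e_1,f_1,\ldots$, the only matrix element that could lead out of the first $2n+1$ vectors is $k-n$ at $k=n$, which vanishes. Thus $\cQ$ is block triangular, with the invariant subspace
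\[
\cF=\mathrm{span}\{e_0,\ldots,e_n,f_0,\ldots,f_{n-1}\}.
\]

\subsection{Splitting of the quadratic form}
We first find the signature of the form $\langle R\,\cdot,\cdot\rangle$ on $\cF$. The subspace $\cF_0$ spanned by the $e_k$, $f_k$ with $k<n$ is invariant under $R$. Its even and odd parts both have dimension $n$. Let $v\neq0$ be the component of $e_n$ orthogonal to $\cF_0$. It is a real exponential polynomial with $2n+1$ coefficients, so by Rolle's theorem it has at most $2n$ real zeros, counted with multiplicity. As it vanishes to order $n$ at both $s=\pm1$, these orders are exact and $v$ has constant sign on $(-1,1)$. By \eqref{repro}, $\langle v,e_n\rangle=\|v\|^2$ and $\langle v,f_n\rangle$ then have the same sign. Therefore
\[
\langle Rv,v\rangle=\langle Rv,e_n\rangle=\langle v,f_n\rangle>0 .
\]
The form is thus non-degenerate on $\cF$, with $n+1$ positive and $n$ negative squares.

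It follows that the Bargmann space is the direct sum of $\cF$ and $\cG=(R\cF)^\perp$. The space $\cG$ consists of the functions that vanish to order at least $n$ at $s=-1$ and at least $n+1$ at $s=1$. Let $q_\delta$ be the quadratic form of $A+\delta R-n$. This operator maps $\cF$ into $R\cF$, so $\cF$ and $\cG$ are $q_\delta$-orthogonal. By the min-max principle,
\begin{equation}\label{split}
N(n)=i_\cF+i_\cG,
\end{equation}
where $i_\cF$ and $i_\cG$ are the numbers of negative squares of $q_\delta$ on the two subspaces.

The form $q_0$ is positive definite on $\cG$. Indeed, $\cG$ is orthogonal to $e_0,\ldots,e_{n-1}$, and it does not contain $e_n$ because $e_n(1)\neq0$. Since $A$ has compact resolvent, $R$ is represented on $\cG$ by a compact self-adjoint operator with respect to $q_0$. The spectral theorem for this operator shows that $i_\cG$ is the sum of the nullities of $q_{\delta'}|_\cG$ over all $\delta'$ strictly between $0$ and $\delta$. A null vector of $q_{\delta'}|_\cG$ is an eigenvector of $A+\delta'R$, and the eigenvalues are simple. Hence
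\begin{equation}\label{iG}
i_\cG=\#\{\Delta'\in(0,\Delta): (A+\nu\Delta'R)\psi=n\psi\text{ for some }0\neq\psi\in\cG\}.
\end{equation}

\subsection{The finite block and Heun polynomials}
The eigenvectors of $\cQ$ in $\cF$ with non-zero eigenvalue are Judd's solutions, that is, combinations of $e^{\pm\gamma s}$ with confluent Heun polynomials as coefficients. Only the position of the eigenvalues will matter here. Let $E$ be the span of $e_0,\ldots,e_{n-1}$. Let $Y$ and $Z$ be the compressions to $E$ of $n-A$ and $n-RAR$, respectively; note that $Y>0$. From \eqref{action},
\begin{equation}\label{det}
\det(\cQ+\delta)|_\cF=\delta\det(\delta^2-YZ)=\delta\prod_{i=1}^n(\delta^2-\mu_i).
\end{equation}
The $\mu_i$ are the eigenvalues of $Y^{1/2}ZY^{1/2}$, which is symmetric and tridiagonal with non-zero off-diagonal entries. They are thus real, simple and continuous in $g$, and we order them increasingly. One has $A+RAR=2a^\dagger a+2\gamma$, and $E$ contains no non-zero constant. So $Y+Z<2(n-\gamma)$ and $Y^{1/2}ZY^{1/2}<Y(2(n-\gamma)-Y)$, which gives
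\begin{equation}\label{mu}
\mu_i<\max(n-\gamma,0)^2 .
\end{equation}

We claim that $i_\cF$ equals $n$ or $n+1$. This is clear for $|\delta|<1$, since $q_\delta$ is then negative on $E$ and positive on the orthogonal complement of $e_0,\ldots,e_n$. Next, $i_\cF$ is a locally constant function of $(g,\delta)$ where \eqref{det} does not vanish. Suppose that $\mu_i<\delta^2<\mu_{i+1}$, with $\mu_0=-\infty$ and $\mu_{n+1}=\infty$. For each $g$, the values $|\delta|>0$ satisfying these inequalities form an interval with continuous endpoints, which is non-empty as long as $\mu_{i+1}>0$. By \eqref{mu}, all of $\mu_1,\ldots,\mu_n$ become negative as $g$ grows. Increasing $g$ and keeping $|\delta|$ in this interval, one therefore reaches a point with $|\delta|<1$. This proves the claim off the zeros of \eqref{det}.

There, the signature found above gives
\[
(-1)^{i_\cF}=(-1)^n\,\mathrm{sign}\det(\cQ+\delta)|_\cF .
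\]
At a zero $\delta\neq0$ of \eqref{det}, the nullity is one and the values $n$ and $n+1$ occur on the two sides, so that $i_\cF=n$. We have obtained
\begin{equation}\label{iF}
i_\cF=n+\theta_n,\qquad
\theta_n=\begin{cases}1&\text{if }\nu\prod_i(\Delta^2-\mu_i)<0,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
In view of \eqref{mu}, $\theta_n=(1-\nu)/2$ whenever $n\leqslant\gamma+\Delta$.

\section{Generating functions and the counting formula}
In this section, the number \eqref{iG} is expressed through the phase of a first-order system. The resulting formula for $N(n)$ is used to reduce the theorem to a bound on the derivative of this phase.

\subsection{The differential system}
Let $\psi\in\cG$ satisfy $(A+\delta R)\psi=n\psi$. The functions $\psi_1(s)=\psi(s)$ and $\psi_2(s)=\nu\psi(-s)$, which generate its components in the Fock basis, obey
\begin{equation}\label{sys}
\begin{aligned}
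(1+s)(\pd_s+\gamma)\psi_1-n\psi_1&=-\Delta\psi_2,\\
(1-s)(\gamma-\pd_s)\psi_2-n\psi_2&=-\Delta\psi_1 .
\end{aligned}
\end{equation}
Up to a factor, this system has exactly one solution holomorphic at $s=-1$ with $\psi_1=O((1+s)^n)$ and $\psi_2=O((1+s)^{n+1})$. An eigenvector in $\cG$ exists if and only if this solution satisfies $\psi_2(0)=\nu\psi_1(0)$. The condition is obviously necessary. Conversely, it implies $\psi_2(s)=\nu\psi_1(-s)$ by uniqueness at $s=0$, so the solution is also holomorphic at $s=1$ and hence entire. It has exponential type, because \eqref{sys} has bounded coefficients at infinity when solved for the derivatives. Thus $\psi_1$ lies in $\cG$ and in the domain of $A$.

Put $m=n+1/2$ and $s=-\cos t$ with $0<t\leqslant\pi/2$, and let
\[
(u_1,u_2)=\frac{\sqrt{\tan(t/2)}}{\sin^nt}\,\bigl(\psi_1,\ \cot(t/2)\,\psi_2\bigr),\qquad \omega=\frac1{\sin t}.
\]
With a dot for $d/dt$, the system \eqref{sys} becomes
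\begin{equation}\label{dirac}
\dot u_1=-Wu_1-\Delta u_2,\qquad \dot u_2=Wu_2+\Delta u_1,\qquad W=\gamma\sin t-m\omega .
\end{equation}
This has the form of the massless angular Dirac equation of Chandrasekhar \cite{Chandra}. From now on $m\geqslant1/2$ is treated as a real parameter. We denote by $u$ the regular solution, with $u_1\sim\mathrm{const}\cdot t^m$ and $u_2=O(t^{m+1})$ at $t=0$. We denote by $\tilde u$ the solution with $\tilde u_2=\nu\tilde u_1$ at $t=\pi/2$.

\subsection{The counting formula}
The polar angles $\phi$ and $\tilde\phi$ of $u$ and $\tilde u$ are the solutions of
\begin{equation}\label{pruefer}
\dot\phi=\Delta+W\sin2\phi
\end{equation}
with $\phi(0)=0$ and $\tilde\phi(\pi/2)=\nu\pi/4$. Since $(|u|^2)^{\textstyle\cdot}=-2W|u|^2\cos2\phi$, differentiation of \eqref{pruefer} with respect to the parameters gives
\begin{equation}\label{vary}
(|u|^2\pd_\Delta\phi)^{\textstyle\cdot}=|u|^2,\qquad (|u|^2\pd_m\phi)^{\textstyle\cdot}=-2u_1u_2\,\omega,
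\end{equation}
and likewise for $\tilde u$. Hence $\phi(\pi/2)$ is strictly increasing in $\Delta$, and it vanishes at $\Delta=0$. By \eqref{iG}, $i_\cG$ is the number of points of $\nu\pi/4+\pi\mathbb Z$ in the interval $(0,\phi(\pi/2))$.

The function $W$ increases from $-\infty$ to $w=\gamma-m$. Let $t_0$ be its zero if $m\leqslant\gamma$, and let $t_0=\pi/2$ otherwise. Define the continuous function
\[
\Psi(m)=\phi(t_0)-\tilde\phi(t_0).
\]
Equation \eqref{pruefer} is $\pi$-periodic in $\phi$ and its solutions do not cross. So $\lceil(\phi-\tilde\phi)/\pi\rceil$ does not depend on $t$. Combining \eqref{split} and \eqref{iF}, we arrive at the formula
\begin{equation}\label{count}
\boxed{\;N(n)=n+\Bigl\lceil\frac{\Psi(n+1/2)}{\pi}\Bigr\rceil+\theta_n-\frac{1-\nu}2\;}
\end{equation}
It is exact for all $g,\Delta>0$ and $n\geqslant0$. The last two terms cancel when $n\leqslant\gamma+\Delta$.

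Normalize the solutions by $|u(t_0)|=|\tilde u(t_0)|=1$. For $m<\gamma$ one has $\dot\phi=\dot{\tilde\phi}=\Delta$ at $t_0$, so the dependence of $t_0$ on $m$ does not contribute to $\pd_m\Psi$. For $m\neq\gamma$, \eqref{vary} then yields
\begin{equation}\label{dPsi}
\pd_m\Psi=\Omega_+-\Omega_-,\qquad
\Omega_-=\int_0^{t_0}2u_1u_2\,\omega\,dt,\qquad
\Omega_+=-\int_{t_0}^{\pi/2}2\tilde u_1\tilde u_2\,\omega\,dt .
\end{equation}

\subsection{Reduction to a bound on the phase}\label{reduce}
Let $m\geqslant\gamma+1/2$ and suppose that $\Psi(m)\in\pi\mathbb Z$, so that $u_1^2=u_2^2$ at $t_0=\pi/2$. From \eqref{dirac},
\[
(u_1^2-u_2^2)^{\textstyle\cdot}=-2W|u|^2-4\Delta u_1u_2 .
\]
Multiply by $\omega/2$ and integrate by parts. The boundary terms vanish since $m>1/2$, and one finds
\[
\Delta\,\Omega_-=\int_0^{\pi/2}\Bigl[(m\omega^2-\gamma)|u|^2-\tfrac12\omega^2\cos t\,(u_1^2-u_2^2)\Bigr]dt>0 .
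\]
Thus $\Psi$ crosses multiples of $\pi$ only downwards in this range, and $\lceil\Psi/\pi\rceil$ is non-increasing there. As $\theta_n\in\{0,1\}$, \eqref{count} shows that $N(n+l)-N(n)\leqslant l+1$ for $n\geqslant\gamma$.

Suppose now that $\Delta\geqslant l$ and that $\mathrm{B}(l,d)$ is violated at $n$. Then $n<\gamma$ and $n+l\leqslant\gamma+\Delta$, so \eqref{count} gives
\begin{equation}\label{jump}
\Psi(n+l+1/2)-\Psi(n+1/2)>d\pi .
\end{equation}
In particular, there is a point $m\in(n+1/2,\,n+l+1/2)$ such that
\begin{equation}\label{bad}
\pd_m\Psi>\beta\pi,\qquad 1/2<m\leqslant\gamma+l+1 .
\end{equation}

\subsection{Empty intervals}\label{empty}
For completeness, we verify the third clause of \eqref{conj}; no novelty is claimed for it (compare \cite{BL}). The argument uses Thomas--Reiche--Kuhn sum rules in the manner of \cite{HS}. Let $X=(a+a^\dagger)/\sqrt2$ and $P=i[H,X]$. One has $[X,[H,X]]=[P,[H,P]]=1$. In an orthonormal eigenbasis of $H$, with both parities included, this gives
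\[
\sum_j(x_j-x_i)|X_{ji}|^2=\frac12=\sum_j(x_j-x_i)^3|X_{ji}|^2 .
\]
Suppose that two consecutive levels of one parity differ by more than $2$. Let $\mathcal I$ be the set of all eigenvectors whose level does not exceed their midpoint. Subtract the two identities and sum over $i\in\mathcal I$. The terms with $j\in\mathcal I$ cancel in pairs, leaving
\[
\sum_{i\in\mathcal I,\ j\notin\mathcal I}(x_j-x_i)\bigl[(x_j-x_i)^2-1\bigr]|X_{ji}|^2=0 .
\]
Since $X$ reverses the parity, $x_j-x_i>1$ in every term with $X_{ji}\neq0$. So there are no such terms, and $X$ has a non-zero invariant subspace of finite dimension, which is impossible. Consecutive levels of one parity thus differ by at most $2$. Since $N(n+1)\geqslant1$ by \eqref{split} and \eqref{iF}, each interval $[n,n+2)$ contains a level.

\section{The variation of the phase}
This section is devoted to the integrals $\Omega_\pm$. Throughout the rest of the paper, $1/2\leqslant m\leqslant\gamma+l+1$, and the symbol $o(1)$ refers to a sequence of values of $(\Delta,\gamma,m)$ with $\Delta\to\infty$. Unless otherwise indicated, the constants $C,c>0$ do not depend on these three parameters. We write
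\[
\Lambda=\Delta^2/\gamma,\qquad D=\Delta+\sqrt{\gamma m}.
\]

\subsection{The two half-intervals}
The derivative $\dot W=(\gamma+m\omega^2)\cos t$ is decreasing. The following identities are elementary:
\begin{gather}
m\omega=\tfrac12\bigl(\sqrt{W^2+4\gamma m}-W\bigr),\qquad \gamma\sin t=\tfrac12\bigl(\sqrt{W^2+4\gamma m}+W\bigr),\label{id1}\\
\omega\,dt=\frac{dW}{\cos t\,\sqrt{W^2+4\gamma m}},\qquad
\dot W^2=\frac{(1+\sin t)(\gamma+m\omega^2)^2}{\gamma+m\omega}\,(w-W).\label{id2}
\end{gather}
Let $J_-=(0,t_0]$ and, if $m<\gamma$, let $J_+=[t_0,\pi/2]$. On $J_+$ one has $m\omega^2\leqslant\gamma$, whence
\begin{equation}\label{id3}
\gamma\cos t\leqslant\dot W\leqslant2\gamma\cos t,\qquad \gamma(w-W)\leqslant\dot W^2\leqslant8\gamma(w-W).
\end{equation}

The two halves can be treated together. Set
\[
(U,V)=\frac{(u_1+u_2,\ u_2-u_1)}{\sqrt2}\ \text{ on }J_-,\qquad
(U,V)=\frac{(\tilde u_2-\tilde u_1,\ \tilde u_1+\tilde u_2)}{\sqrt2}\ \text{ on }J_+ .
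\]
Let $h=\Delta-|W|$ and $\bar h=\Delta+|W|$, and let a prime denote differentiation in the direction of $t_0$. On either half,
\begin{equation}\label{UV}
U'=-\bar hV,\qquad V'=hU,\qquad h'=\dot W,\qquad \Omega_\pm=\int_{J_\pm}(U^2-V^2)\,\omega\,dt .
\end{equation}
Moreover, $U^2+V^2=1$ at $t_0$, and $UV=0$ at the other end. Where $h>0$ we put $p=(h\bar h)^{1/2}=(\Delta^2-W^2)^{1/2}$. The classical counterparts of $\Omega_\pm$ are
\[
\Sigma_\pm=\int_{J_\pm\cap\{h>0\}}\frac{|W|}{p}\,\omega\,dt .
\]

\subsection{The oscillatory region}
Where $h>0$, let $\cE=hU^2+\bar hV^2$, $I=\cE/p$ and $\eta=\Delta\dot W/p^3$. One has $2|UV|\leqslant I$ and $I(t_0)=1+O(1/\Delta)$. From \eqref{UV}, $\cE'=h'(U^2-V^2)$ and $(UV)'=hU^2-\bar hV^2$. It follows that
\begin{equation}\label{two}
U^2-V^2=\frac{|W|}{p}\,I+\frac{\Delta}{p^2}(UV)',\qquad (I-\eta UV)'=-\eta'\,UV .
\end{equation}
Let $J\subset J_\pm$ be an interval with endpoint $t_0$ on which $h>0$ and $\eta\leqslant\eta_0\leqslant1$. The functions $\eta^2$ and $\omega/p^2$ are rational in $\sin t$, of bounded degree. They thus have a bounded number of intervals of monotonicity, and their total variation on $J$ is at most $C$ times their supremum. The second relation in \eqref{two} gives $|(\log(I-\eta UV))'|\leqslant|\eta'|$, and therefore
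\begin{equation}\label{I}
I=1+O(\eta_0+1/\Delta)\quad\text{on }J .
\end{equation}
Integrating the last term of the first relation by parts, and using $p^2\geqslant\Delta h$, we get
\begin{equation}\label{adiab}
\int_J(U^2-V^2)\,\omega\,dt=\bigl(1+O(\eta_0+1/\Delta)\bigr)\int_J\frac{|W|}p\,\omega\,dt+O\Bigl(\sup_J\frac\omega h\Bigr).
\end{equation}

\subsection{The turning region}
Fix one half $J_\pm$. Let $\lambda(y)$ be the length of its subinterval $\{|h|\leqslant y\}$. For $T\geqslant1$, define $y_T$ and $\cR_\pm$ by
\[
\lambda(y_T)\sqrt{y_T(\Delta+y_T)}=T,\qquad \cR_\pm=\sup_{J_\pm}\frac{\omega}{|h|+y_1}.
\]
The number $y_T$ is well defined and increases with $T$.

At a point where $h>0$, one has $\dot W\lambda(h)\leqslant8h$. To see this, note that the point is the inner endpoint of the interval of length $\lambda(h)$ in question, on which $W$ varies by at most $2h$. On $J_-$, it then suffices to recall that $\dot W$ is decreasing. On $J_+$, one uses \eqref{id3} together with $\int_t^{t'}\cos\tau\,d\tau\geqslant\frac12(t'-t)\cos t$. Consequently
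\[
\eta\leqslant\frac{8}{\lambda(h)\sqrt{\Delta h}}\leqslant\frac{12}T\quad\text{on }\{h\geqslant y_T\}.
\]
For $T\geqslant12$, the estimate \eqref{adiab} thus applies to this set, with a remainder $O(\cR_\pm)$.

Write $y=y_T$, and consider $M=yU^2+(\Delta+y)V^2$ on $\{|h|\leqslant y\}$. By \eqref{UV}, $|M'|\leqslant3\sqrt{y(\Delta+y)}\,M$, so $M$ varies by a factor of at most $e^{3T}$. At the inner endpoint, $M\leqslant C\sqrt{y(\Delta+y)}$. If $h=y$ there, this follows from $M\leqslant2pI$ and \eqref{I}. Otherwise the endpoint is $t_0$, with $y\geqslant\Delta-l-1$, and it follows from the normalization. With constants $C_T$ depending on $T$, we conclude that
\[
|UV|\leqslant C_T\ \text{ on }\{|h|\leqslant y\},\qquad
\int_{|h|\leqslant y}(U^2+V^2)\,dt\leqslant\frac{C_T}{y}.
\]
Where $h<0$, one has $-(UV)'\geqslant|h|(U^2+V^2)$. Integration from the outer end gives
\[
\int_{h<-y}|h|(U^2+V^2)\,dt\leqslant C_T .
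\]
Since $\omega\leqslant2\cR_\pm\max(|h|,y)$, these bounds show that $\{h<y\}$ contributes at most $C_T\cR_\pm$ to $\Omega_\pm$. Hence
\begin{equation}\label{master}
\Omega_\pm=\bigl(1+O(1/T+1/\Delta)\bigr)\int_{J_\pm\cap\{h\geqslant y_T\}}\frac{|W|}p\,\omega\,dt+O(C_T\cR_\pm).
\end{equation}
If $\cR_\pm\to0$, we may let $T\to\infty$ so slowly that both errors are $o(1)$. This will be done without further comment.

\subsection{The left half-interval}
On $J_-$, \eqref{id1} gives $\max(|W|,\sqrt{\gamma m})\leqslant m\omega\leqslant|h|+D$. Therefore
\[
\cR_-\leqslant\frac1m+\frac D{my_1}.
\]
Let $b=\max(m-\gamma,0)\leqslant l+1$. Since $|W|=m\omega\cos^2t+(m-\gamma)\sin t$, one has
\[
\dot W\geqslant m\omega^2\cos t\geqslant m^{-1}(m\omega)^{3/2}(|W|-b)^{1/2}.
\]
If $y_1\leqslant D/4$, then $m\omega\geqslant D/4$ on $\{|h|\leqslant y_1\}$. Integration of $dW/\dot W$ then gives $\lambda(y_1)\leqslant CmD^{-3/2}y_1(\Delta+y_1)^{-1/2}$, that is, $1\leqslant Cm(y_1/D)^{3/2}$. In all cases $y_1\geqslant cDm^{-2/3}$, and so
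\[
\cR_-\leqslant Cm^{-1/3}.
\]
The part of $\Sigma_-$ omitted in \eqref{master} is of the same order. Indeed, $h$ is concave on $J_-$ and $|W|/p\leqslant(\Delta/h)^{1/2}$. With $y'=\min(y_T,h(t_0))$, this part is thus at most
\[
2y_T\cR_-\cdot2\lambda(y_T)(\Delta/y')^{1/2}\leqslant CT\cR_- .
\]
We have shown that
\begin{equation}\label{left}
\Omega_-=(1+o(1))\Sigma_-+o(1)\qquad\text{if }m\to\infty .
\end{equation}

For bounded $m$, the corresponding statement that we need is
\begin{equation}\label{bessel}
\liminf\Omega_-\geqslant\pi/2\qquad\text{if $m$ is bounded and }\Lambda\to\infty .
\end{equation}
To prove it, we may assume that $m$ converges; constants may now depend on its limit. Put $\xi=\Delta t$ and fix a large $\xi_1$. Since $\Lambda\to\infty$, one has $\Delta t_0\to\infty$ and $W/\Delta\to-m/\xi$. On $[\xi_1/\Delta,t_0]$ the function $\eta$ is decreasing, so eventually $\eta\leqslant C\xi_1^{-2}$ and $h\geqslant\Delta/2$ there. By \eqref{adiab}, this interval contributes at least $-C/\xi_1$ to $\Omega_-$. By \eqref{I}, $|u|^2=1+O(1/\xi_1)$ at $\xi=\xi_1$. On $(0,\xi_1]$, the Frobenius series of $u$ converges, along a subsequence, to
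\[
\alpha_0\sqrt\xi\,\bigl(J_{m-1/2}(\xi),\ J_{m+1/2}(\xi)\bigr).
\]
The large-argument asymptotics of the Bessel functions give $\alpha_0^2=\pi/2+O(1/\xi_1)$. This second interval contributes $2\alpha_0^2\int_0^{\xi_1}J_{m-1/2}J_{m+1/2}\,d\xi+o(1)$. The integral tends to $1/2$ as $\xi_1\to\infty$ \cite[\S10.22]{DLMF}, and \eqref{bessel} follows.

\section{The rule $\mathrm{B}(l,d)$: the weak coupling case}
In this section part (i) is proved. If it were false, Section \ref{reduce} would provide a sequence satisfying \eqref{bad}, with $\Delta\to\infty$ and $\kappa=\gamma/\Delta\leqslant\kappa_\beta-\varepsilon$. We show that this is impossible.

\subsection{The classical integrals}
Take $v=\sin^2t$ as the variable, and let
\[
\sqrt{v_\pm}=\frac{\sqrt{\Delta^2+4\gamma m}\pm\Delta}{2\gamma}.
\]
Then $v_-<1<v_+$, and $p^2=\gamma^2(v-v_-)(v_+-v)/v$. One finds $\Sigma_+-\Sigma_-=K_1-K_2$, where
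\[
K_1=\frac12\int_{v_-}^1\frac{dv}{\sqrt{(1-v)(v-v_-)(v_+-v)}},\qquad
K_2=\frac12\int_{v_-}^1\frac{\sqrt{v_-v_+}\,dv}{v\sqrt{(1-v)(v-v_-)(v_+-v)}} .
\]
The same substitution shows that $\Sigma_+\leqslant K_1$. Both $v_+$ and $v_+-v_-$ are at least $\kappa^{-2}$. Setting $v=v_-\cos^2\chi+\sin^2\chi$, we obtain
\[
K_1=\int_0^{\pi/2}\frac{d\chi}{\sqrt{(v_+-v_-)\cos^2\chi+(v_+-1)\sin^2\chi}}\leqslant\kappa K(\kappa).
\]
Replacing $v_+-v$ by $v_+$ in $K_2$ leaves an elementary integral, equal to $\pi/2$, so that $K_2\geqslant\pi/2$. Thus
\begin{equation}\label{classA}
\Sigma_+\leqslant\kappa K(\kappa),\qquad \Sigma_+-\Sigma_-\leqslant\kappa K(\kappa)-\pi/2 .
\end{equation}

\subsection{The bound on the phase}
On $J_+$ one has $h\geqslant(1-\kappa_\beta)\Delta$ and $\omega\leqslant\sqrt{2\gamma}$. Hence $\cR_+\to0$, and \eqref{master} gives $\Omega_+\leqslant\Sigma_++o(1)$. If $J_+$ is absent, both sides are understood to vanish. Passing to a subsequence, either $m\to\infty$ or $m$ is bounded. In the first case we use \eqref{left} and both parts of \eqref{classA}. In the second we use \eqref{bessel}, which applies since $\Lambda\geqslant\Delta$, and the first part of \eqref{classA}. In either case
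\[
\pd_m\Psi\leqslant\kappa K(\kappa)-\pi/2+o(1).
\]
The function $\kappa K(\kappa)$ is strictly increasing and $\kappa\leqslant\kappa_\beta-\varepsilon$. The right-hand side is therefore eventually less than $\beta\pi$, which contradicts \eqref{bad}. This proves (i).

\section{The rule $\mathrm{B}(l,d)$: the strong coupling case}
We now prove part (ii), again by contradiction. Consider a sequence satisfying \eqref{jump} and \eqref{bad}, with $\Delta\to\infty$ and
\begin{equation}\label{strong}
\sqrt{\frac{\Delta}{8\gamma}}\,\log\Delta\leqslant\frac{\beta\pi}{\sqrt{1+\varepsilon}} .
\end{equation}
In particular, $\gamma/\Delta\to\infty$. After passing to a subsequence, one of the three situations below occurs.

\subsection{The sector $m\geqslant\gamma/2$}
Here $m\to\infty$, so $\Omega_-\geqslant-o(1)$ by \eqref{left}. It is enough to bound $\Omega_+$, and we may assume that $m<\gamma$. On $J_+$ one has $\omega\leqslant\sqrt2$, and \eqref{id3} gives $\lambda(y)\leqslant C\sqrt{y/\gamma}$. Thus $y_1^2(\Delta+y_1)\geqslant c\gamma$, which forces $y_1\to\infty$ and $\cR_+\to0$. By \eqref{master},
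\[
\Omega_+\leqslant(1+o(1))\int_{J_+\cap\{h\geqslant1\}}\frac Wp\,\omega\,dt+o(1).
\]
If $w>2\Delta$, then $\dot W\geqslant\sqrt{\gamma\Delta}$ on the range of integration, and the integral is at most $\sqrt{2\Delta/\gamma}=o(1)$.

If $w\leqslant2\Delta$, then $m/\gamma\to1$. By \eqref{id2}, uniformly on $J_+$,
\begin{equation}\label{top}
\omega=1+o(1),\qquad \dot W^2=(4+o(1))\,\gamma\,(w-W).
\end{equation}
Let $W_1=\min(w,\Delta-1)$ and $z=W_1-W$. Since $W/\sqrt{\Delta+W}\leqslant\sqrt{\Delta/2}$, the integral is at most $1+o(1)$ times
\[
\sqrt{\frac\Delta{8\gamma}}\int_0^{W_1}\frac{dW}{\sqrt{(\Delta-W)(w-W)}}
\leqslant\sqrt{\frac\Delta{8\gamma}}\int_0^{\Delta-1}\frac{dz}{\sqrt{z(z+1)}}
\leqslant\sqrt{\frac\Delta{8\gamma}}\,\log(4\Delta).
\]
With \eqref{strong}, this gives $\pd_m\Psi\leqslant\beta\pi/\sqrt{1+\varepsilon}+o(1)$, contrary to \eqref{bad}.

\subsection{The sector $m<\gamma/2$ with $m+\Lambda\to\infty$}
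Wherever $W\leqslant\gamma/4$, one now has $\cos t\geqslant1/2$. If $\Delta+y_1\leqslant\gamma/4$, it follows that $\lambda(y_1)\leqslant4y_1/\gamma$ on $J_+$, so that $y_1^3(\Delta+y_1)\geqslant\gamma^2/16$. If $\Delta+y_1>\gamma/4$, then $y_1\geqslant\gamma/8$ and the same inequality holds for large $\gamma$. Hence
\[
y_1\geqslant c\sqrt\gamma\,(1+\Lambda)^{-1/6}.
\]
By \eqref{id1}, $\omega\leqslant\gamma/\max(W,\sqrt{\gamma m})$ on $J_+$. Treating $W\geqslant\Delta/2$ and $W\leqslant\Delta/2$ separately, we find
\[
\cR_+\leqslant\frac{C\gamma}{Dy_1}+\frac{\sqrt{\gamma/m}}{\Delta/2+y_1}\leqslant C(m+\Lambda)^{-1/3}\to0 .
\]

Write $\Sigma_\pm$ as integrals over $0<|W|<\Delta$ by means of \eqref{id2}. Their integrands differ only through the factor $1/\cos t\leqslant2$, and in particular $\Sigma_\pm\leqslant\pi$. By \eqref{id1}, the values of $\sin t$ at $W$ and at $-W$ differ by $|W|/\gamma$. Therefore $\Sigma_+-\Sigma_-=O(\Delta/\gamma)$, and \eqref{master} gives
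\[
\Omega_+\leqslant\Sigma_-+o(1).
\]
If $m\to\infty$, then \eqref{left} yields $\pd_m\Psi\leqslant o(1)$. If $m$ is bounded, then $\Lambda\to\infty$ and $\Sigma_-\leqslant\pi/(2\cos t_0)\to\pi/2$, so \eqref{bessel} yields the same bound. Both cases contradict \eqref{bad}.

\subsection{The Laguerre limit: $m$ and $\Lambda$ bounded}
We may assume that $\Lambda$ converges. By \eqref{jump}, there are bounded values $m_1$, $m_2$ of $m$ with
\[
\Psi(m_1)\in\pi\mathbb Z,\qquad \Psi(m_2)\in\pi/2+\pi\mathbb Z ,
\]
and we may assume that these converge too. The limits are denoted by the same letters. In the variable $\xi=\sqrt\gamma\,t$, the system \eqref{dirac} tends to the one in which $W$ is replaced by $\xi-m/\xi$ and $\Delta$ by $\sqrt\Lambda$. The point $t_0$ tends to $\xi=\sqrt m$. Along a subsequence, the normalized solutions $u$ and $\tilde u$ converge locally uniformly on $(0,\infty)$ to non-zero solutions of the limiting system.

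The limit of $u$ is the regular solution, proportional to
\[
\xi^me^{-\xi^2/2}\Bigl({}_1F_1\bigl(-\tfrac\Lambda4;m+\tfrac12;\xi^2\bigr),\ \frac{\sqrt\Lambda\,\xi}{2m+1}\,{}_1F_1\bigl(1-\tfrac\Lambda4;m+\tfrac32;\xi^2\bigr)\Bigr).
\]
It tends to $0$ at infinity if $\Lambda/4$ is a non-negative integer, and it is unbounded otherwise.

The limit of $\tilde u$ is bounded at infinity. Indeed, on $J_+\cap\{h<0\}$ one has $UV\leqslant0$, because $(UV)'\leqslant0$ there and $UV=0$ at $\pi/2$. Thus $(U^2+V^2)'=-4W\,UV\geqslant0$, which means that $|\tilde u|$ is non-increasing in $t$ on this set.

The Wronskian of the two limits is constant in $\xi$ and equal to $\pm\lim\sin\Psi$. By the above, it vanishes if and only if $\Lambda/4$ is an integer. This condition does not involve $m$. Yet the Wronskian is $0$ at $m_1$ and $\pm1$ at $m_2$. This contradiction completes the proof of (ii).

\section{The rule $\mathrm{B}(l,d)$: the intermediate case}
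It remains to prove part (iii). We exhibit a long stretch of baselines on which $\Psi$ grows too fast. It is enough to show that along any sequence of parameters as in (iii), with $\Delta\to\infty$ and $\gamma/\Delta\to\kappa\in(\kappa_\beta,\infty]$, the rule eventually fails.

\subsection{The choice of baselines}
Put $\alpha=\varepsilon/3$ and let $m$ range over
\begin{equation}\label{window}
\Delta^\alpha\leqslant m-\max(\gamma-\Delta,0)\leqslant2\Delta^\alpha .
\end{equation}
Then $m\to\infty$, $m<\gamma$ and $h\geqslant\Delta-w\geqslant\Delta^\alpha$ on $J_+$. By \eqref{id3} and the upper bound on $\gamma$,
\[
\eta\leqslant\frac{\sqrt{8\gamma/\Delta}}{h}\to0\quad\text{on }J_+ .
\]
One also has $\sup_{J_+}\omega/h\to0$. This follows from $\omega\leqslant\sqrt{\gamma/m}$ where $W\leqslant\Delta/2$, and from $\omega\leqslant2\gamma/\Delta$ elsewhere. So \eqref{adiab} applies to the whole of $J_+$. With \eqref{left}, we get, uniformly in \eqref{window},
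\[
\pd_m\Psi=(1+o(1))\Sigma_+-(1+o(1))\Sigma_-+o(1).
\]
By \eqref{id2} and $\cos^2t_0=w/\gamma$,
\begin{equation}\label{Sminus}
\Sigma_-\leqslant\min\Bigl(\frac\pi2\sqrt{\frac\gamma w},\ \frac{\Delta}{2\sqrt{mw}}\Bigr).
\end{equation}

\subsection{The growth of the phase}
If $\kappa<1$, then $W/\Delta\to\kappa\sin t$, and Fatou's lemma gives $\liminf\Sigma_+\geqslant\kappa K(\kappa)$. By \eqref{Sminus}, $\limsup\Sigma_-\leqslant\pi/2$. Thus
\[
\liminf\pd_m\Psi\geqslant\kappa K(\kappa)-\pi/2>\beta\pi .
\]

If $1\leqslant\kappa<\infty$, then $W/\Delta\to\kappa\sin t-(\kappa-1)\omega$. This function reaches the value $1$ at $\pi/2$ with zero derivative, so Fatou's lemma gives $\Sigma_+\to\infty$. Since $\Sigma_-$ is bounded by \eqref{Sminus}, $\pd_m\Psi\to\infty$.

If $\kappa=\infty$, then $\Sigma_-\to0$ by \eqref{Sminus}. Moreover, \eqref{top} holds and $\Delta-w\leqslant2\Delta^\alpha$. Using $W/\sqrt{\Delta+W}=\sqrt{\Delta/2}\,(1+O(h/\Delta))$, we find
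\begin{align*}
\Sigma_+&=(1+o(1))\sqrt{\frac\Delta{8\gamma}}\Bigl(\int_0^w\frac{dW}{\sqrt{(\Delta-W)(w-W)}}+O(1)\Bigr)\\
&=(1-\alpha+o(1))\sqrt{\frac\Delta{8\gamma}}\,\log\Delta .
\end{align*}
The upper bound on $\gamma$ in (iii) then gives
\[
\liminf\pd_m\Psi\geqslant\frac{1-\alpha}{\sqrt{1-\varepsilon}}\,\beta\pi>\beta\pi .
\]

In all three cases there is $c>0$ such that eventually $\pd_m\Psi\geqslant(\beta+c)\pi$ throughout \eqref{window}. This range contains $L$ consecutive blocks of $l$ intervals, with $L\to\infty$, all lying below $\gamma$. By \eqref{count}, these blocks contain at least $L(l+d)+cLl-1$ levels. For large $L$, one of them thus contains more than $l+d$ levels. This proves (iii) and completes the proof of the theorem.

\section{Conclusion}
The operator $\cQ=R(A-n)$ separates the levels of the Rabi model below the $n$th baseline into two groups. The block of Heun polynomials accounts for $n$ or $n+1$ of them. The others are counted by the phase of the system \eqref{dirac}. This led to the exact formula \eqref{count} and, for large $\Delta$, to the two couplings at which Braak's conjecture ceases and then resumes to be true. The lower one is almost twice the critical value $g^2=\Delta/2$. Between the thresholds for $\beta=1/2$ and $\beta=1$, no interval holds three levels of one parity, but some adjacent intervals hold exactly two each.

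Formula \eqref{count} is valid for all parameters. It could thus serve to find the smallest $\Delta$ at which the conjecture fails, and to resolve the layers around the thresholds. It would also be of interest to carry out the same analysis for the asymmetric Rabi model, which has two families of baselines.

\end{document}
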